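\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A short proof of the reverse Littlewood--Offord theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Beck, which settles a 1945 problem of Erd\H{o}s, says that a randomly signed sum of $n$ unit vectors in the plane has length at most $\sqrt2$ with probability at least $c/n$. We prove this with $c=1/36$ by estimating the volume of a projection of the cross-polytope in two ways. The proof is elementary, needs no case analysis, and gives Beck's theorem in every dimension.
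\end{abstract}

\maketitle

\section{Introduction}

Given a sequence $V=(v_1,\dots,v_n)$ of vectors, Littlewood--Offord theory studies how often the sum
\[\sigma_V=\eps_1v_1+\dots+\eps_nv_n\]
falls in a small set, where $\eps_1,\dots,\eps_n$ are independent and uniform on $\{-1,1\}$. The classical results are upper bounds. For complex numbers of modulus at least one, Littlewood and Offord~\cite{LO} showed that every open unit disc receives probability $O(n^{-1/2}\log n)$. Erd\H{o}s~\cite{E} removed the logarithm, and Kleitman~\cite{K} found the sharp bound in every dimension.

We are concerned with the `reverse' problem of finding lower bounds. Erd\H{o}s~\cite{E} conjectured that for unit vectors in the plane, the Euclidean norm $\|\sigma_V\|$ is at most $1$ with probability $\Omega(1/n)$. Taking an odd number of copies of each of two orthogonal vectors shows that the radius must be raised to $\sqrt2$; see~\cite{Beck,CC}. With this change the conjecture is true, and our purpose is to give a short proof.

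\begin{thm}\label{thm:main}
Every sequence $V$ of $n\ge1$ unit vectors in $\RR^2$ satisfies
\[\Pr\left[\|\sigma_V\|\le\sqrt2\right]\ge\frac{1}{36n}.\]
\end{thm}

We know of two earlier proofs, each with some positive constant in place of $1/36$. Beck~\cite{Beck} used harmonic analysis to prove more generally that $\Pr[\|\sigma_V\|\le\sqrt d]\ge c_dn^{-d/2}$ for vectors of norm at most one in $\RR^d$. He, Ju\v{s}kevi\v{c}ius, Narayanan and Spiro~\cite{HJNS} found an elementary proof for planar unit vectors by pairing up nearby vectors. Their method quickly gives any radius above $\sqrt2$ when $n$ is even. It then takes a stability analysis to reach $\sqrt2$, and a further series of trigonometric estimates to handle odd $n$.

Our argument reaches the exact radius directly and ignores the parity of $n$. It is no longer in $\RR^d$ than in the plane, so we use it to prove the following explicit form of Beck's general theorem.

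\begin{thm}\label{thm:general}
Let $n>d\ge1$, and let $\beta_d$ be the volume of a ball of radius $2\sqrt d$ in $\RR^d$. Every sequence $V$ of $n$ vectors of norm at most one in $\RR^d$ satisfies
\[\Pr\left[\|\sigma_V\|\le\sqrt d\right]\ge\frac{1}{2\beta_d}\binom nd^{-1/2}.\]
\end{thm}

Two of our ingredients are known. The standard way to find \emph{one} short signed sum is to round a linear relation that has at most $d$ fractional coefficients~\cite{BG,Beck}, and Lemma~\ref{lem:round} is Beck's randomised version of this step (see also~\cite[Section~3]{HS}). Projections of the cross-polytope are well studied~\cite{I1,I2}, and Lemma~\ref{lem:volume} is a weak form of an inequality of Barthe. We prove both lemmas in full. What appears to be new is Proposition~\ref{prop:cover}, which uses the volume of such a projection to \emph{count} short signed sums.

We prove this proposition in Section~\ref{sec:cover} and deduce both theorems in Section~\ref{sec:proof}. Section~\ref{sec:conc} discusses the constants and two open questions.

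\section{The Covering Argument}\label{sec:cover}

Fix $v_1,\dots,v_n\in\RR^d$ of norm at most one, where $n>d$, and put $k=n-d$. Call a signing $\eta\in\{-1,1\}^n$ \emph{good} if $\|\sum_i\eta_iv_i\|\le\sqrt d$, and let $N$ be the number of good signings.

The cross-polytope $C=\conv\{\pm e_1,\dots,\pm e_n\}\subseteq\RR^n$ consists of $2^n$ simplices, one for each signing. The idea is that when $C$ is projected onto a space of linear relations among the $v_i$, the simplices of the good signings already cover the whole image.

The space $\{x\in\RR^n:\sum_ix_iv_i=0\}$ has dimension at least $k$, so we may fix a $k$-dimensional subspace $L$ of it. Let $w_i$ be the orthogonal projection of $e_i$ onto $L$, so that
\begin{equation}\label{eq:coord}
\langle x,w_i\rangle=x_i\qquad\text{for all }x\in L.
\end{equation}
The projection of $C$ onto $L$ is
\[K=\conv\{\pm w_1,\dots,\pm w_n\}.\]
Since the $w_i$ span $L$, this is a $k$-dimensional polytope in $L$ with the origin in its interior. Our goal in this section is the following bound.

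\begin{prop}\label{prop:cover}
We have $k!\vol_k(K)\le N\binom nd^{1/2}$.
\end{prop}

We start with the rounding step, which is where the radius $\sqrt d$ comes from.

\begin{lemma}\label{lem:round}
Let $x\in L\cap[-1,1]^n$, and let $J$ be a set of $k$ indices with $|x_j|=1$ for all $j\in J$. Then some good signing agrees with $x$ on $J$.
\end{lemma}

\begin{proof}
Choose $\eta_1,\dots,\eta_n\in\{-1,1\}$ independently with $\EE[\eta_i]=x_i$. This forces $\eta_j=x_j$ for $j\in J$. Since $\sum_ix_iv_i=0$, we have
\[\EE\Big\|\sum_i\eta_iv_i\Big\|^2=\EE\Big\|\sum_i(\eta_i-x_i)v_i\Big\|^2=\sum_{i\notin J}(1-x_i^2)\|v_i\|^2\le d,\]
so $\eta$ is good with positive probability.
\end{proof}

Every facet of $K$ supplies a vector $x$ of this kind, and this gives the covering.

\begin{lemma}\label{lem:cover}
The polytope $K$ is covered by the (possibly degenerate) simplices
\[\Delta(\eta,J)=\conv\big(\{0\}\cup\{\eta_jw_j:j\in J\}\big),\]
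where $\eta$ is a good signing and $J$ is a set of $k$ indices.
\end{lemma}

\begin{proof}
Each point of $K$ lies on a segment from the origin to a point $y$ of some facet $F$. As the origin is an interior point, there is an $x\in L$ such that $\langle x,\cdot\rangle$ is at most $1$ on $K$ and equal to $1$ on $F$. Since $\pm w_i\in K$, it follows from~\eqref{eq:coord} that $x\in[-1,1]^n$.

Each vertex of $F$ has the form $sw_j$ with $s=\pm1$, and then $sx_j=\langle x,sw_j\rangle=1$. The vertex is therefore $x_jw_j$ for some $j$ with $|x_j|=1$. As $F$ has dimension $k-1$, Carath\'eodory's theorem places $y$ in the convex hull of $k$ distinct vertices of $F$. Thus $y\in\conv\{x_jw_j:j\in J\}$ for a set $J$ of $k$ indices on which $|x_j|=1$. By Lemma~\ref{lem:round}, some good signing $\eta$ agrees with $x$ on $J$, and $\Delta(\eta,J)$ contains the segment from the origin to $y$.
\end{proof}

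It remains to add up the volumes of these simplices.

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $W$ be a $k\times n$ matrix whose rows form an orthonormal basis of $L$. By~\eqref{eq:coord}, its $i$th column lists the coordinates of $w_i$ in this basis. Hence $\Delta(\eta,J)$ has volume $|\det W_J|/k!$, where $W_J$ consists of the columns indexed by $J$. The Cauchy--Binet formula says that
\[\sum_{|J|=k}(\det W_J)^2=\det(WW^{\mathsf T})=1.\]
There are $\binom nd$ sets $J$, so Lemma~\ref{lem:cover} and the Cauchy--Schwarz inequality give
\[k!\vol_k(K)\le N\sum_{|J|=k}|\det W_J|\le N\binom nd^{1/2}.\qedhere\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We now need a lower bound on the volume of $K$. This holds because at least half of $C$ lies very close to $L$.

\begin{lemma}\label{lem:volume}
We have $k!\vol_k(K)\ge2^{n-1}/\beta_d$.
\end{lemma}

\begin{proof}
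Let $X$ be a uniformly random point of $C$. For $0\le t\le1$, the set $C\cap\{x_i\ge t\}$ is a translate of $(1-t)(C\cap\{x_i\ge0\})$. Thus $\Pr[|X_i|\ge t]=(1-t)^n\le e^{-nt}$, and
\[\EE[X_i^2]\le\int_0^\infty2te^{-nt}\,dt=\frac2{n^2}.\]
By symmetry $\EE[X_iX_j]=0$ for $i\ne j$, so $\EE[\langle X,u\rangle^2]\le2/n^2$ for every unit vector $u$. Summing over an orthonormal basis of the $d$-dimensional space $L^\perp$, we see that the projection $Z$ of $X$ onto $L^\perp$ satisfies $\EE\|Z\|^2\le2d/n^2$.

Let $B$ be the ball of radius $2\sqrt d/n$ about the origin in $L^\perp$. Markov's inequality gives $\Pr[Z\in B]\ge1/2$, so at least half of the volume of $C$ lies in the product $K\times B\subseteq L\oplus L^\perp$. As $C$ has volume $2^n/n!$, we obtain
\[\frac{2^{n-1}}{n!}\le\vol_k(K)\cdot\frac{\beta_d}{n^d}.\]
The lemma follows because $n!\le n^d\,k!$.
\end{proof}

Comparing the two estimates finishes the argument.

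\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
By Proposition~\ref{prop:cover} and Lemma~\ref{lem:volume},
\[\Pr\left[\|\sigma_V\|\le\sqrt d\right]=\frac N{2^n}\ge\frac1{2\beta_d}\binom nd^{-1/2},\]
which is Theorem~\ref{thm:general}. When $d=2$ we have $\beta_2=8\pi$ and $\binom n2\le n^2/2$, so the right-hand side is at least $1/(8\sqrt2\,\pi n)>1/(36n)$. This proves Theorem~\ref{thm:main} for $n\ge3$. If $n\le2$, then $\EE\|\sigma_V\|^2\le2$, so the probability in question is positive and hence at least $1/4$.
\end{proof}

We remark that one could count the facets of $K$ instead of measuring the cones over them. When $K$ is simplicial it has at least $2^k$ facets, by a theorem of B\'ar\'any and Lov\'asz~\cite{BL}, but this leads only to $N\ge2^k/\binom nd$. Working with volumes is what gains the square root.

\section{Conclusion}\label{sec:conc}

We have derived Beck's theorem from two estimates for the volume of one polytope. The resulting bound is sharp up to a factor $e^{O(d)}$. Indeed, $\beta_d=e^{O(d)}$ and $\binom nd\le(en/d)^d$, so Theorem~\ref{thm:general} gives probability at least $e^{-O(d)}(d/n)^{d/2}$. On the other hand, if $n/d$ is an odd integer and $V$ consists of $n/d$ copies of each vector of an orthonormal basis, then the probability is at most $2^d(d/n)^{d/2}$.

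The constant can be improved by quoting Barthe's inequality (see~\cite{I1}), which states that $k!\vol_k(K)\ge2^k(k/n)^{k/2}$ for every $k$-dimensional orthogonal projection $K$ of $C$. Since $(k/n)^{k/2}\ge e^{-d/2}$, using it in place of Lemma~\ref{lem:volume} turns $1/36$ into $1/8$. In the other direction, Hollom, Portier and Souza~\cite{HPS} showed that equally many copies of the three cube roots of unity give probability $(2\sqrt3/\pi+o(1))/n$, and they raised the question of whether this example is optimal.

\begin{quest}
Does Theorem~\ref{thm:main} hold with $2\sqrt3/\pi-o(1)$ in place of $1/36$?
\end{quest}

Parity plays no part in our proof, but it matters at smaller radii. For unit vectors with $n\not\equiv d\pmod2$, Zhao and Li~\cite{ZL} recently showed that some signed sum has norm at most $\sqrt{d-1}$, although the proportion of such sums can be exponentially small~\cite{HS}. In the plane, any larger radius restores the bound $\Omega(1/n)$~\cite{HPS}. It is natural to ask whether this persists in higher dimensions.

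\begin{quest}
Fix $d\ge3$ and $r>\sqrt{d-1}$. Is $\Pr[\|\sigma_V\|\le r]=\Omega_{d,r}(n^{-d/2})$ for all sequences $V$ of $n$ unit vectors in $\RR^d$ with $n\not\equiv d\pmod2$?
\end{quest}

\end{document}
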